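\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Vanishing cycles, cylinder homomorphisms and thimbles]
{Vanishing cycles, cylinder homomorphisms and opposite thimbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general complete intersection of multi-degree $\ba$ in a
complex projective space. Shimada gave a criterion for the complete
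intersections of multi-degree $\bb$ lying on $X$ to sweep out all the
integral vanishing cycles of $X$. We give a short proof of his theorem.
The topological step is one transverse intersection with the opposite
Lefschetz thimble. The algebraic step is the Leibniz rule, applied to the
equations of a nodal complete intersection.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Grothendieck's generalized Hodge conjecture \cite{Gro} predicts that the
middle rational homology of a complete intersection of small multi-degree
is carried by an algebraic subset of large codimension. One way to find
such a subset is to sweep out the homology by a family of subvarieties.

Let $X\subset\PP^n$ be a smooth complete intersection of multi-degree $\ba$
and dimension $m$. Let $F_{\bb}(X)$ be the scheme of complete intersections
of multi-degree $\bb$ in $\PP^n$ that lie on $X$, and let $l$ be their
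dimension. Taking the inverse image of a cycle in the universal family over
$F_{\bb}(X)$, and projecting it to $X$, defines the
\emph{cylinder homomorphism}
\[
\psi_{\bb}(X): H_{m-2l}(F_{\bb}(X),\Z)\to H_m(X,\Z).
\]
One asks when its image contains the \emph{module of vanishing cycles}
\[
V_m(X,\Z):=\Ker\bigl(H_m(X,\Z)\to H_m(\PP^n,\Z)\bigr).
\]
Shimada \cite{Shi04} proved that it does for general $X$, provided that
some inequalities hold and that a general nodal complete intersection of
multi-degree $\ba$ contains one of multi-degree $\bb$ passing smoothly
through the node. By checking this condition, he confirmed the prediction
above in many cases. The purpose of this paper is to simplify the proof of
his theorem.

The question goes back to the study of lines on a cubic threefold by
Clemens and Griffiths \cite{CG}. The method of degenerating to a nodal
variety, sweeping out one vanishing cycle and applying monodromy is due to
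Clemens \cite{Cle} and Letizia \cite{Let}. Lines and conics on Fano
complete intersections were treated with rational coefficients in
\cite{Shi90}. Voisin \cite[Theorem 1.13(i)]{Voi22} gave a short proof with
integral coefficients in the case of lines; it relies on the fact that a
line meets a general hyperplane in a single point. For arbitrary $\bb$, we
know of no proof other than that of \cite{Shi04}.

We also follow the Clemens--Letizia method. From \cite{Shi04} we borrow two
ideas: to pass to a family with $m-2l+1$ parameters on which the Hessian is
non-degenerate, and to express the hypothesis as the dominance of a
bilinear map (Proposition~\ref{prop:dominant}). No result of that paper is
assumed. Its two long steps are replaced as follows.

\begin{enumerate}
\item In \cite[\S3]{Shi04}, the swept-out cycle is compared with the
vanishing cycle inside a smooth fiber. This requires an explicit homotopy,
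Thom's theorem on representing homology classes by submanifolds, and a
non-torsion assumption. We compare instead the chains that the two cycles
bound in the total space, using the classical pairing between a thimble and
the opposite thimble. The swept-out chain lies over $t\ge0$ and the
opposite thimble over $t\le 0$. Hence they meet only at the node, and the
sign of the Hessian shows that they meet transversely.

\item In \cite[\S\S4--5]{Shi04}, the required family is obtained from the
tangent spaces of a flag Hilbert scheme, the rank of a matrix constructed
case by case, and a second-order argument for the non-emptiness of
$F_{\bb}(X)$. We obtain the deformations by differentiating the identity
$f=hg$ between the equations of the two complete intersections.
Non-emptiness then needs no separate proof.
\end{enumerate}

The theorem is stated in \S\ref{sec:statement}. The topological step
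occupies \S\ref{sec:top} and the algebraic step \S\ref{sec:alg}. They are
combined in \S\ref{sec:proof}.

\smallskip\noindent
\textbf{Conventions.}
(1) The ground field is $\C$, and homology has coefficients in $\Z$.
(2) A property holds for a \emph{general} point if it holds on a dense
Zariski open subset.
(3) Our proof involves only families of smooth subvarieties. These are
fiber bundles with compact oriented fibers, so the inverse image of cycles
is the usual homological transfer, and it commutes with base change.

\section{Statement of Main Theorem}\label{sec:statement}

Let $\ba=(a_1,\dots,a_r)$ and $\bb=(b_1,\dots,b_s)$, where
\[
2\le a_1\le\dots\le a_r,\qquad 1\le b_1\le\dots\le b_s,\qquad r<s<n,
\]
so that $m=n-r$ and $l=n-s$. Write $H_{\ba}$ for the irreducible variety of
complete intersections of multi-degree $\ba$ in $\PP^n$, and
$S_{\ba}\subset H_{\ba}$ for the irreducible hypersurface of singular ones.
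A general member of $S_{\ba}$ has exactly one singular point.

\begin{maintheorem}[Shimada]
Assume $a_r\ge b_s$, $m\ge 2l$, and the following condition.
\begin{itemize}
\item[$(*)$] A general member of $S_{\ba}$ contains a complete intersection
of multi-degree $\bb$ that passes through its singular point and is smooth
there.
\end{itemize}
Then a general member $X$ of $H_{\ba}$ satisfies
\[
F_{\bb}(X)\ne\emptyset\qquad\text{and}\qquad
\Img\psi_{\bb}(X)\supseteq V_m(X,\Z).
\]
\end{maintheorem}

\begin{remark}\label{rem:original}
The statement in \cite{Shi04} assumes in addition that $m>2l$, that
$a_i\ge b_i$ for $i\le r$, and that $m-2l\ge t_b-t_a$, where $t_a$ and
$t_b$ count the entries of $\ba$ and $\bb$ equal to $a_r$. We do not use
these inequalities. See also Remark~\ref{rem:ineq}.
\end{remark}

\section{Vanishing cycles and the opposite thimble}\label{sec:top}

By a \emph{Lefschetz degeneration} we mean a proper holomorphic map
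$\varphi:Y\to\Delta$ from a complex manifold of dimension $m+1$ to a disk
centered at $0$, with a single critical point $p$, such that $\varphi(p)=0$
and the Hessian $Q$ of $\varphi$ at $p$ is non-degenerate. Put
$Y_t:=\varphi^{-1}(t)$. Choose coordinates $z$ centered at $p$ with
$\varphi=z_1^2+\dots+z_{m+1}^2$, defined on a neighborhood of a small closed
ball $\|z\|^2\le\eta$, and shrink $\Delta$ to $\{|t|<\eta\}$. For
$0<\ve<\eta$, the \emph{thimble} and the \emph{opposite thimble} are
\[
\Theta_\ve:=\{z\in\R^{m+1}\mid \|z\|^2\le\ve\},\qquad
L:=\{z\in\sqrt{-1}\,\R^{m+1}\mid \|z\|^2<\eta\}.
\]
We orient both. The sphere $\Sigma_\ve:=\partial\Theta_\ve\subset Y_\ve$ is
the \emph{vanishing cycle}. We need two classical results of Lefschetz.

\begin{itemize}
\item[(L1)] The group $H_{m+1}(Y,Y_\ve)$ is generated by $[\Theta_\ve]$
(see \cite[\S5]{Lam}).

\item[(L2)] Suppose that $Y\to\Delta$ is the restriction to a disk of a
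pencil of degree $a$ hypersurface sections of a smooth irreducible
projective variety $P\subseteq\PP^n$. Let $\Omega_P$ be the set of forms of
degree $a$ that cut out smooth hypersurfaces of $P$. Then the orbit of
$[\Sigma_\ve]$ under the monodromy action of $\pi_1(\Omega_P)$ generates
$\Ker(H_m(Y_\ve)\to H_m(P))$ (see \cite{Lam}, or
\cite[Lemma 2.26 and Proposition 3.23]{Voi03}).
\end{itemize}
If $P$ is a complete intersection, then $H_m(P)\cong H_m(\PP^n)$ by the
hyperplane theorem, so the kernel in (L2) is $V_m(Y_\ve,\Z)$.

Now consider a commutative diagram of complex manifolds
\[
\begin{array}{ccc}
W&\overset{\gamma}{\longrightarrow}&Y\\
{\scriptstyle\varpi}\big\downarrow\phantom{\scriptstyle\varpi}&&
\phantom{\scriptstyle\varphi}\big\downarrow{\scriptstyle\varphi}\\
F&\underset{\varrho}{\longrightarrow}&\Delta
\end{array}
\]
in which $\varpi$ is a proper holomorphic submersion with fibers of
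dimension $l$, and $\gamma$ embeds each of these fibers in $Y$. Put
$F_\ve:=\varrho^{-1}(\ve)$, and let
$\psi_\ve:H_{m-2l}(F_\ve)\to H_m(Y_\ve)$ be the cylinder homomorphism.
Suppose that $\gamma(q)=p$ for some $q\in W$. Let $Z\subset Y_0$ be the
image of the fiber of $\varpi$ through $q$. Put $T:=T_pZ$, and let
$T^\perp\subset T_pY$ be its orthogonal with respect to $Q$.

\begin{theorem}\label{thm:top}
Assume $m\ge 2l$ and $T^\perp\subseteq\Img(d\gamma)_q$. Then, for every
small $\ve>0$, we have $F_\ve\neq\emptyset$ and
$[\Sigma_\ve]\in\Img\psi_\ve$.
\end{theorem}

\begin{proof}
Since $\varphi$ vanishes on $Z$, we have $T\subseteq T^\perp$. Write
$T^\perp=E\oplus T$. Then $Q$ is non-degenerate on $E$, and
$k:=\dim E=m+1-2l\ge1$. By assumption there is a holomorphic germ
$\iota:(\C^k,0)\to(W,q)$ such that $d(\gamma\iota)_0$ maps $\C^k$
isomorphically onto $E$. By the holomorphic Morse lemma, we may
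reparameterize $\iota$ so that
\[
\varrho\varpi\iota(x)=\varphi\gamma\iota(x)=x_1^2+\dots+x_k^2 .
\]
In particular, $Q$ is real and positive definite on
$E_\R:=d(\gamma\iota)_0(\R^k)$. For small $\ve>0$, put
\[
D:=\{x\in\R^k\mid\|x\|^2\le\ve\},\qquad
C:=\{(x,w)\in D\times W\mid\varpi(w)=\varpi\iota(x)\},
\]
and define $c:C\to Y$ by $c(x,w):=\gamma(w)$. Being a fiber bundle over
$D$, the space $C$ is a compact oriented manifold with boundary, of real
dimension $k+2l=m+1$. We have $\varphi c(x,w)=\|x\|^2$, so $c$ defines a
class $[C]\in H_{m+1}(Y,Y_\ve)$. The map $\varpi\iota$ sends the sphere
$\partial D$ into $F_\ve$. Thus $F_\ve\ne\emptyset$, and
\[
\partial[C]=\psi_\ve\bigl((\varpi\iota)_*[\partial D]\bigr).
\]
It suffices to prove $[C]=\pm[\Theta_\ve]$.

The opposite thimble $L$ is properly embedded in $Y$, has real codimension
$m+1$, and is disjoint from $Y_\ve$. Intersection with $L$ is therefore a
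homomorphism $H_{m+1}(Y,Y_\ve)\to\Z$. On $L$ we have $\varphi=-\|z\|^2$.
Hence $c(x,w)\in L$ forces $x=0$ and $\gamma(w)=p$, that is, $(x,w)=(0,q)$.
The tangent space of $C$ at this point is the sum of those of the section
$x\mapsto(x,\iota(x))$ and of the fiber, so $dc$ maps it isomorphically
onto $E_\R\oplus T$. Since $T$ is orthogonal to $E\oplus T$, we have
$Q(v,v)\ge0$ for all $v\in E_\R\oplus T$. On the other hand, $Q(v,v)<0$ for
all non-zero $v\in T_pL$. The intersection is thus transverse, and
$[C]\cdot L=\pm1$.

By (L1), $[C]=\mu[\Theta_\ve]$ for an integer $\mu$. Intersecting with $L$
shows that $\mu$ divides~$1$.
\end{proof}

\section{The family of equations}\label{sec:alg}

From now on, the hypotheses of Main Theorem are in force. Let $R_d$ be the
space of forms of degree $d$ on $\PP^n$, with $R_d=0$ for $d<0$, and put
\[
A:=\bigoplus_{i}R_{a_i},\qquad B:=\bigoplus_{j}R_{b_j},\qquad
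M:=\bigoplus_{i,j}R_{a_i-b_j}.
\]
We view $f\in A$ and $g\in B$ as column vectors, with zero schemes $X_f$
and $Z_g$, and $h\in M$ as an $r\times s$ matrix. Define
\[
\nu:B\times M\to A,\qquad \nu(g,h):=hg .
\]
The ideal of a complete intersection is saturated, so a complete
intersection $Z_g$ lies on $X_f$ if and only if $f=hg$ for some $h\in M$.

Fix any point $o\in\PP^n$ and an affine chart $\C^n$ with origin $o$. This
identifies $R_d$ with the space of polynomials of degree at most $d$ on
$\C^n$. In this section, differentials of polynomials are always taken at
$o$. Consider the vector spaces
\begin{align*}
\NN&:=\{f\in A\mid f(o)=0,\ df_r=0\},\qquad
B_o:=\{g\in B\mid g(o)=0\},\\
\VV&:=\{(g,h)\in B_o\times M\mid h_{r1}(o)=\dots=h_{rs}(o)=0\}.
\end{align*}
Clearly $\nu(\VV)\subseteq\NN$. The next statement corresponds to
\cite[Proposition 4.13]{Shi04}, and we prove it in the same way.

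\begin{proposition}\label{prop:dominant}
The map $\nu:\VV\to\NN$ is dominant.
\end{proposition}

\begin{proof}
Let $S^\circ\subset S_{\ba}$ be a dense open set whose members have one
singular point and the property in $(*)$. Replacing $S^\circ$ by the union
of its translates, we may assume that it is stable under $PGL(n+1)$. Choose
$f\in A$ such that $X_f$ belongs to $S^\circ$ and is singular at $o$. Then
$df_1,\dots,df_r$ lie in a space of dimension $r-1$. After a small change
of the linear terms, $df_1,\dots,df_{r-1}$ form a basis of this space, and
$X_f$ is still in $S^\circ$. Because $a_i\le a_r$, we may subtract from
$f_r$ a linear combination of $f_1,\dots,f_{r-1}$ without changing $X_f$,
and so arrange that $f\in\NN$. Therefore $X_f\in S^\circ$ for one, and
hence for a general, $f\in\NN$.

For such an $f$, condition $(*)$ gives $f=hg$ with $g\in B_o$ and
$dg_1,\dots,dg_s$ linearly independent. From
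$0=df_r=\sum_j h_{rj}(o)\,dg_j$ we get $(g,h)\in\VV$.
\end{proof}

Let $(g,h)$ be a general point of $\VV$. By
Proposition~\ref{prop:dominant}, $f:=hg$ is a general point of $\NN$. The
differential of $\nu$ at $(g,h)$ is
\[
\delta:B\times M\to A,\qquad\delta(\dot g,\dot h)=h\dot g+\dot hg,
\]
and generic smoothness gives
\begin{equation}\label{eq:smooth}
\delta(\VV)=\NN .
\end{equation}
Put $P:=\{f_1=\dots=f_{r-1}=0\}$, which is $\PP^n$ if $r=1$, and let $Q$ be
the Hessian of $f_r$ at $o$. Each $f_i$ and each $g_j$ is a general member
of a linear system whose only base point is $o$. The linear terms of the
$g_j$ are general, and so are the linear terms of $f_1,\dots,f_{r-1}$ and
the quadratic terms of $f_r$. Bertini's theorem therefore shows that $Z_g$
and $P$ are smooth complete intersections and that $X_f$ is a complete
intersection singular only at $o$. Moreover, $Q$ is non-degenerate on
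$K:=T_oP$. Put $T:=T_oZ_g\subset K$, and let $T^\perp$ be its orthogonal
in~$K$.

For $v\in\C^n$, let $\partial_v$ be the derivative in the direction $v$. It
maps each $R_d$ into itself.

\begin{proposition}\label{prop:leibniz}
{\rm(1)} The image of $\delta$ contains every $e\in A$ with $e_r(o)=0$.

{\rm(2)} For every $v\in T^\perp$, there is $(\dot g,\dot h)\in\Ker\delta$
with $\dot g(o)+\partial_vg(o)=0$.
\end{proposition}

\begin{proof}
First we show that
\begin{equation}\label{eq:NT}
\NN_T:=\{e\in A\mid e(o)=0,\ de_r|_T=0\}\ \subseteq\ \delta(B_o\times M).
\end{equation}
If $e\in\NN_T$, then $de_r=\sum_j c_j\,dg_j$ for some constants $c_j$. Let
$\dot h$ be the matrix with last row $(c_1,\dots,c_s)$ and all other rows
zero. It belongs to $M$ because $a_r\ge b_s$. We have
$e-\delta(0,\dot h)\in\NN$, so \eqref{eq:NT} follows from
\eqref{eq:smooth}.

Next, the Leibniz rule applied to $f=hg$ reads
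\begin{equation}\label{eq:leibniz}
\partial_vf=\delta(\partial_vg,\partial_vh).
\end{equation}
Note also that
\[
\partial_vf(o)=(df_1(v),\dots,df_{r-1}(v),0),\qquad
d(\partial_vf_r)=Q(v,\cdot\,).
\]

(1) Since $df_1,\dots,df_{r-1}$ are linearly independent, there is
$v\in\C^n$ with $\partial_vf(o)=e(o)$. Adding a vector of $K$ to $v$
preserves this equality. As $Q$ is non-degenerate on $K$, we can do so in
such a way that $Q(v,\cdot\,)=de_r$ on $K$. Then $e-\partial_vf\in\NN_T$,
and $e\in\Img\delta$ by \eqref{eq:NT} and \eqref{eq:leibniz}.

(2) If $v\in T^\perp$, then $\partial_vf\in\NN_T$. By \eqref{eq:NT}, we
have $\partial_vf=\delta(g',h')$ with $g'(o)=0$. By \eqref{eq:leibniz}, the
pair $(\dot g,\dot h):=(g'-\partial_vg,\ h'-\partial_vh)$ is as required.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We use Verdier's generic triviality theorem \cite[Corollaire 5.1]{Ver}: a
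morphism of complex algebraic varieties, proper or not, is a topologically
locally trivial fibration (possibly with empty fiber) over some dense
Zariski open subset of the target.

\begin{proof}[Proof of Main Theorem]
\emph{Step 1: reduction to one fiber.}
Let $U\subset B\times M$ be the Zariski open set of pairs $(g',h')$ such
that $Z_{g'}$ is a smooth complete intersection. For $u\in A$, put
$U_u:=U\cap\nu^{-1}(u)$, and let
\[
\Psi_u:H_{m-2l}(U_u)\to H_m(X_u)
\]
be the cylinder homomorphism of the family of the $Z_{g'}$ over $U_u$.
Choose a dense Zariski open set $A^\circ\subset A$ over which $\nu:U\to A$
is locally trivial and every $X_u$ is a smooth complete intersection. For
$u\in A^\circ$, the map $\Psi_u$ factors through $\psi_{\bb}(X_u)$, by way
of the classifying morphism $U_u\to F_{\bb}(X_u)$.

Over a small ball in $A^\circ$, the inclusions of $U_u$ and $X_u$ into
their total spaces are homotopy equivalences. They identify every $\Psi_u$
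with the cylinder homomorphism between these total spaces. Hence the
subgroups $\Img\Psi_u$ are preserved by parallel transport in $A^\circ$, as
are the subgroups $V_m(X_u,\Z)$. The set $A^\circ$ is connected, and its
image in $H_{\ba}$ contains a dense open set. So it is enough to find one
$u\in A^\circ$ with $U_u\ne\emptyset$ and $\Img\Psi_u\supseteq V_m(X_u,\Z)$.

\smallskip
\emph{Step 2: one vanishing cycle.}
Choose the point $o$ of \S\ref{sec:alg} on some $X_u$ with $u\in A^\circ$,
and take $g$, $h$, $f$, $P$, $Q$, $K$, $T$ as in that section. By the
choice of $o$, the set $A^\circ$ meets the linear space
$\{u\in A\mid u_1(o)=\dots=u_{r-1}(o)=0\}$. Since $f_1,\dots,f_{r-1}$ are
general among the forms vanishing at $o$, there is
$e=(0,\dots,0,e_r)\in A$ with $e_r(o)=1$ such that $f-te\in A^\circ$ for
all but finitely many $t\in\C$. For a small disk $\Delta$, put
\[
Y:=\{(y,t)\in\PP^n\times\Delta\mid y\in X_{f-te}\},\qquad
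\varphi(y,t):=t.
\]
Near $p:=(o,0)$, the space $Y$ is the graph of the function $f_r/e_r$ on
$P$. Thus $T_pY=K\times\{0\}$, and $p$ is a critical point of $\varphi$
with Hessian $Q|_K$. As $X_f$ is smooth away from $o$, the map $\varphi$ is
a Lefschetz degeneration.

By Proposition~\ref{prop:leibniz}(1), we have $\Img\delta+\C e=A$. The
implicit function theorem shows that
\[
\{(g',h',t)\in U\times\Delta\mid h'g'+te=f\}
\]
is a manifold near $(g,h,0)$, whose tangent space at that point contains
$\Ker\delta\times\{0\}$. Let $F$ be a small neighborhood of $(g,h,0)$ in
this manifold, and put
\[
W:=\{(y,g',h',t)\in\PP^n\times F\mid y\in Z_{g'}\},\qquad q:=(o,g,h,0).
\]
The projections $\varpi:W\to F$, $\gamma:W\to Y$ and $\varrho:F\to\Delta$
form a diagram as in \S\ref{sec:top}, with $Z=Z_g$. Near $q$, the manifold
$W$ is defined in $\C^n\times F$ by $g'(y)=0$. Given $v\in T^\perp$, take
$(\dot g,\dot h)$ as in Proposition~\ref{prop:leibniz}(2). Then
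$(v,\dot g,\dot h,0)$ is tangent to $W$ at $q$, and $d\gamma$ maps it to
$(v,0)$. Hence Theorem~\ref{thm:top} applies. For small $\ve>0$, the point
$u:=f-\ve e$ lies in $A^\circ$, and $F_\ve$ is a subset of $U_u$. We
conclude that $U_u\ne\emptyset$ and $[\Sigma_\ve]\in\Img\Psi_u$.

\smallskip
\emph{Step 3: monodromy.}
The forms $f_r'$ with $(f_1,\dots,f_{r-1},f'_r)\in A^\circ$ make up a
non-empty Zariski open subset of $\Omega_P\subset R_{a_r}$, and the
fundamental group of this subset surjects onto $\pi_1(\Omega_P)$. By
Step~1, $\Img\Psi_u$ is therefore stable under $\pi_1(\Omega_P)$. It
contains $[\Sigma_\ve]$, so it contains $V_m(X_u,\Z)$ by (L2).
\end{proof}

\begin{remark}\label{rem:ineq}
The last two conditions in Remark~\ref{rem:original} follow from our
hypotheses, so for $n\ge 4$ the only cases added to those of \cite{Shi04}
have $m=2l$. Indeed, take $f=hg$ as in \S\ref{sec:alg}. If $a_i<b_i$, then
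the regular sequence $f_1,\dots,f_i$ lies in the ideal
$(g_1,\dots,g_{i-1})$, which is impossible. Next, let $Z'$ be defined by
the $g_j$ with $b_j<a_r$. It is smooth of dimension $l+t_b$ at $o$. The
$f_i$ with $a_i<a_r$ vanish on $Z'$, and so does $f_r$, because $h_{rj}=0$
when $b_j=a_r$. Hence $T_oZ'\cap K$ is an isotropic subspace of $K$ of
dimension at least $l+t_b-t_a+1$. This gives $m-2l>2(t_b-t_a)$, which
together with $m\ge2l$ implies $m-2l\ge t_b-t_a$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cle}
H.~Clemens, \emph{On the surjectivity of Abel--Jacobi mappings},
Ann. of Math. (2) \textbf{117} (1983), 71--76.

\bibitem{CG}
H.~Clemens and P.~Griffiths, \emph{The intermediate Jacobian of the cubic
threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem{Gro}
A.~Grothendieck, \emph{Hodge's general conjecture is false for trivial
reasons}, Topology \textbf{8} (1969), 299--303.

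\bibitem{Lam}
K.~Lamotke, \emph{The topology of complex projective varieties after
S.~Lefschetz}, Topology \textbf{20} (1981), 15--51.

\bibitem{Let}
M.~Letizia, \emph{The Abel--Jacobi mapping for the quartic threefold},
Invent. Math. \textbf{75} (1984), 477--492.

\bibitem{Shi90}
I.~Shimada, \emph{On the cylinder homomorphisms of Fano complete
intersections}, J. Math. Soc. Japan \textbf{42} (1990), 719--738.

\bibitem{Shi04}
I.~Shimada, \emph{Vanishing cycles, the generalized Hodge conjecture and
Gr\"obner bases}, Banach Center Publ. \textbf{65} (2004), 227--259.
Numbering as in arXiv:math/0311180.

\bibitem{Ver}
J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de
Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\bibitem{Voi03}
C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II},
Cambridge Stud. Adv. Math. \textbf{77}, Cambridge Univ. Press, 2003.

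\bibitem{Voi22}
C.~Voisin, \emph{On the coniveau of rationally connected threefolds},
Geom. Topol. \textbf{26} (2022), 2731--2772.
Numbering as in arXiv:2010.05275.

\end{thebibliography}

\end{document}
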